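\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\AT}{\A_{\T}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\eq}{\approx}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\inst}{\preccurlyeq}
\newcommand{\eleq}{\sqsubseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\fin}{fin}

\begin{document}

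\title[Unification Types of Finite Algebras]{The Unification Type of a Finite Algebra\\ Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No nontrivial property of the unification type of the equational class generated by a finite algebra is decidable. This is proved even for algebras that have one binary and one unary operation and have unitary exact type in the sense of Cabrer and Metcalfe. Moreover, there is a single finite algebra for which it is $\Sigma^0_2$-complete to determine whether a finite set of identities has a most general unifier. Minimal complete sets for the exact preorder, in contrast, can be computed for every finite algebra. We also determine which combinations of a unification type and an exact type occur for equational classes, answering three questions of Cabrer and Metcalfe.
\end{abstract}

\maketitle

\section{Introduction}

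A basic task of unification theory is to classify an equational class as unitary, finitary, infinitary, or nullary, according to the number of most general solutions that its systems of equations require (see~\cite{BS01}). Many of the classes for which this has been done are generated by a finite algebra. Primal algebras~\cite{Nip90} and, more generally, discriminator algebras~\cite{Bur92} generate unitary classes, whereas distributive lattices~\cite{Ghi97}, De Morgan algebras, and Kleene algebras~\cite{BC14} are nullary. In a finitely generated class, the free algebras of finite rank can be computed, and validity, unifiability, and admissibility are decidable by uniform methods~\cite{MR13}. One might therefore expect a uniform method for finding the unification type. This paper shows that there is none.

Let $\M$ be a finite algebra in a finite language. A substitution $\si$ \emph{unifies} a finite set of identities $\Si$ if $\M\models\si(s)\eq\si(t)$ for all $s\eq t$ in $\Si$. Unifiers are traditionally compared by instantiation. Cabrer and Metcalfe~\cite{CM15} observed that, for the study of admissible rules, it is enough to compare the sets of identities that they unify. This leads to a second invariant, the \emph{exact type}, which is unitary or finitary for every locally finite class.

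Our main result (Theorem~\ref{t:main}) is that for every nonempty proper subset of the four types, it is undecidable whether the unification type of a given finite algebra belongs to that subset. This remains true for algebras with one binary and one unary operation whose exact type is unitary. The difficulty also arises within a single class: we construct a finite algebra for which the existence of a most general unifier of $\Si$ is a $\Sigma^0_2$-complete property of $\Si$ (Theorem~\ref{t:fixed}). For this algebra, no algorithm finds a most general unifier even when one is promised to exist.

Exact unification behaves quite differently. Cabrer and Metcalfe asked for a general method of computing most exact unifiers in locally finite classes, and a short argument provides one in the finitely generated case (Proposition~\ref{p:compute}). They also asked in~\cite[Section~5]{CM15} whether there are (i) finitary classes of unitary exact type, (ii) infinitary classes of unitary or nullary exact type, and (iii) nullary classes of infinitary exact type. We show that all four of these combinations occur (Theorem~\ref{t:pairs}).

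The closest earlier result known to us is Nutt's theorem that the unification hierarchy is undecidable for theories given by finite sets of identities~\cite{Nut91}. With that form of input, even triviality of the theory is undecidable. Undecidability for inputs given by finite operation tables goes back to McKenzie's work on residual bounds and finite bases~\cite{McK96a,McK96b}. We take from Mar\'oti's paper on near-unanimity terms~\cite{Mar07}, which builds on work of McKenzie, the idea of simulating a counter machine in a direct power using tuples with one distinguished coordinate. Our contribution is to place this simulation in a part of the algebra where every system has a most general unifier, and to let it govern the number of factors needed to write a product in another part. Having finite complete sets of unifiers then becomes a boundedness property, reminiscent of boundedness for Datalog programs~\cite{GMSV93}.

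Section~\ref{s:prelim} contains the definitions, the algorithm for exact unification, and three general constructions. In Section~\ref{s:machines}, we associate a finite algebra with a counter machine and describe its unifiers. The undecidability results are proved in Section~\ref{s:undec}. Section~\ref{s:cases} completes the comparison of the two hierarchies, and Section~\ref{s:conc} lists some remaining problems.

\section{Unification in Finite Algebras}\label{s:prelim}

A subset of a nonempty preordered set is \emph{complete} if every element lies below one of its members. It is a \emph{$\mu$-set} if, in addition, its members are pairwise incomparable. A $\mu$-set exists iff every element lies below a maximal element, and it then consists of one representative of each equivalence class of maximal elements. The preordered set is \emph{unitary} (type $1$), \emph{finitary} (type $\omega$), or \emph{infinitary} (type $\infty$) if it has a $\mu$-set with one, finitely many but more than one, or infinitely many members, respectively. It is \emph{nullary} (type $0$) if it has no $\mu$-set. We put $1<\omega<\infty<0$. The description of $\mu$-sets by maximal elements immediately gives:

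\begin{lem}\label{l:order}
A complete subset of a preordered set has the same type as the whole set. The type of a product of two nonempty preordered sets is the larger of their types. An upward directed preordered set is unitary or nullary.\qed
\end{lem}

It will be convenient to work with many-sorted algebras and to remove the sorts at the end. An algebra $\A$ has finitely many sorts, all nonempty, and finitely many operations. There are countably infinitely many variables of each sort. We write $s=t$ for terms satisfying $\A\models s\eq t$, and use the same convention for substitutions. The composite $\eta\si$ sends $x$ to $\eta(\si(x))$.

A \emph{problem} $(\Si,X)$ consists of a finite set $X$ of variables and a finite set $\Si$ of identities over $X$. We omit $X$ when it is the set of variables occurring in $\Si$. A \emph{unifier} is a substitution $\si$ defined on $X$ such that $\si(s)=\si(t)$ for all $s\eq t$ in $\Si$. Its \emph{kernel} $\ker\si$ is the set of all identities over $X$ that it unifies. Its \emph{range} $\ran\si$ is the set of assignments on $X$ obtained by evaluating the terms $\si(x)$ in $\A$. We write
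\begin{align*}
\tau\inst\si &\quad\text{if $\tau=\eta\si$ for some substitution $\eta$,}\\
\tau\eleq\si &\quad\text{if $\ker\si\subseteq\ker\tau$.}
\end{align*}
An identity lies in $\ker\si$ iff it holds throughout $\ran\si$. Hence
\begin{equation}\label{e:range}
\tau\inst\si\quad\Longrightarrow\quad\ran\tau\subseteq\ran\si\quad\Longrightarrow\quad\tau\eleq\si.
\end{equation}
The \emph{unification type} and \emph{exact type} of a unifiable problem are the types of its set of unifiers under $\inst$ and $\eleq$, respectively. The corresponding types of $\A$ are the maxima over all unifiable problems. For one-sorted $\A$, these are the types of the equational class generated by $\A$, as defined in~\cite{CM15}. Unless exactness is mentioned, the preorder in use is $\inst$.

\begin{prop}\label{p:compute}
Given a finite one-sorted algebra $\M$ and a unifiable problem $(\Si,X)$, one can compute a $\mu$-set of unifiers for the preorder $\eleq$.
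\end{prop}

\begin{proof}
Let $k=|M|^{|X|}$. For any unifier $\tau$, choose valuations $v_1,\dots,v_k$ that together realize $\ran\tau$. Identify two variables in the values of $\tau$ whenever every $v_i$ gives them the same value. The resulting instance of $\tau$ uses at most $|M|^k$ variables. It has the same range as $\tau$, and hence the same kernel.

So the unifiers whose values use a fixed set of $|M|^k$ variables form a complete set for $\eleq$. Up to equality in $\M$, this set is finite and can be listed by generating the term functions in these variables. The kernels of its members can be compared by inspecting the finitely many term functions over $X$. It remains to keep one unifier for each minimal kernel.
\end{proof}

The next lemma uses the standard encoding of a many-sorted algebra on the product of its sorts, followed by a matrix power (for the latter, see~\cite{Tay75}).

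\begin{lem}\label{l:flat}
For every algebra $\A$, there is a one-sorted algebra $\A^\flat$ with one binary and one unary operation such that:
\begin{enumerate}
\item[(a)] $\A^\flat$ has the same unification type as $\A$.
\item[(b)] If the exact type of $\A$ is not nullary, then $\A^\flat$ has the same exact type as~$\A$.
\item[(c)] If $\A$ is finite, then $\A^\flat$ is finite and computable from $\A$, and each unifiable problem for $\A$ can be effectively converted into a problem for $\A^\flat$ of the same unification type.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_1,\dots,A_k$ be the sorts of $\A$. Define $\M_0$ on $A_1\times\dots\times A_k$ as follows. One $k$-ary operation takes its $i$th coordinate from its $i$th argument. For each operation $f\colon A_{i_1}\times\dots\times A_{i_n}\to A_i$ of $\A$, a further operation sends $(a^0,\dots,a^n)$ to $a^0$ with its $i$th coordinate replaced by $f(a^1_{i_1},\dots,a^n_{i_n})$.

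For sufficiently large $m\geq2$, list the operations of $\M_0$ as $m$-ary operations $f_1,\dots,f_m$, allowing repetitions and dummy arguments. Let $\A^\flat$ have universe $M_0^m$ and operations
\[
a\circ b=(a_2,\dots,a_m,b_1),\qquad g(a)=(f_1(a),\dots,f_m(a)).
\]
Then $a\circ a$ is a cyclic shift of $a$, and $(\cdots(a\circ b^1)\circ\cdots)\circ b^m=(b^1_1,\dots,b^m_1)$. By induction on terms, first for $\M_0$ and then for $\A^\flat$, the term functions of $\A^\flat$ are precisely the maps whose $km$ coordinates are term functions of $\A$ in the coordinates of the arguments.

Now regard each variable for $\A^\flat$ as a block containing $m$ variables of each sort of $\A$. Substitutions for the two algebras then correspond, compatibly with composition. An identity for $\A^\flat$ amounts to $km$ identities for $\A$. An identity for $\A$ amounts to an identity for $\A^\flat$ whose other coordinates are trivial. Thus, for both preorders, problems for $\A^\flat$ correspond to problems for $\A$ whose variable set is a union of blocks. Every problem for $\A$ can be given this form by adding unused variables.

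Adding unused variables preserves the unification type. Indeed, the unifiers that send them to distinct fresh variables form a complete set, which up to equivalence is the original preordered set. This proves (a) and (c). For (b), the correspondence shows that the exact type of $\A^\flat$ is at most that of $\A$. Also, an $\eleq$-complete set over an enlarged variable set restricts to an $\eleq$-complete set over the original one. So if $\A^\flat$ has exact type $1$ or $\omega$, then the exact type of $\A$ is no larger.
\end{proof}

Let $\A\oplus\B$ have the sorts and operations of both $\A$ and $\B$, made disjoint. A problem for $\A\oplus\B$ is a pair of independent problems, and both preorders are products. Lemma~\ref{l:order} therefore gives:

\begin{lem}\label{l:sum}
The unification type of $\A\oplus\B$ is the larger of the unification types of $\A$ and $\B$, and likewise for the exact type.\qed
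\end{lem}

Our third construction makes unification directed, or \emph{filtering} in the terminology of Ghilardi and Sacchetti~\cite{GS04}. Let $\A^+$ be obtained from $\A$ by adding the two-element Boolean algebra, with its constants, as a new sort, together with an operation ``if $b$ then $x$ else $y$'' for each old sort. Terms of the new sort contain only Boolean variables.

\begin{lem}\label{l:switch}
Let $\A$ be a finite algebra.
\begin{enumerate}
\item[(a)] $\A^+$ has unitary exact type.
\item[(b)] If $\A$ is unitary or finitary, then $\A^+$ is unitary.
\item[(c)] A unifiable problem for $\A$ is unitary in $\A^+$ if it has a finite complete set in $\A$, and is nullary in $\A^+$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that exactly one of the Boolean terms $b_1,\dots,b_k$ is true under each valuation. Substitutions $\si_1,\dots,\si_k$ can then be \emph{glued} into a substitution that agrees with $\si_i$ wherever $b_i$ is true. Gluing unifiers gives a unifier. If the $b_i$ are satisfiable and use fresh variables, each $\si_i$ is an instance of the result. So the unifiers of every problem are directed under $\inst$, and hence under $\eleq$. There are only finitely many ranges, and so only finitely many kernels. This proves (a).

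For a substitution $\tau$ and an assignment $\beta$ to the Boolean variables in its values, let $\tau^\beta$ be obtained by inserting these truth values and evaluating all conditionals. Then $\tau^\beta$ sends Boolean variables to constants and other variables to terms of $\A$.

For (b), consider a unifiable problem $(\Si,X)$. Each assignment to the Boolean variables of $X$ that satisfies the Boolean identities of $\Si$ reduces the other identities to a problem for $\A$. Take a finite complete set for each of these problems that is unifiable, and extend its members by the relevant assignment. Glue all the resulting unifiers into a common generalization $\si$. If $\tau$ is any unifier, then each $\tau^\beta$ is an instance of one of them, so $\tau^\beta=\eta_\beta\si$ for some $\eta_\beta$. Gluing the $\eta_\beta$ along the conjunctions of literals that describe the assignments $\beta$ gives $\eta$ with $\tau=\eta\si$.

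The same argument proves the first part of (c). Conversely, suppose that a problem for $\A$ has a most general unifier $\si$ in $\A^+$. Each unifier $\tau$ in $\A$ has the form $\eta\si$. Since $\tau$ involves no Boolean variables, we may replace all Boolean variables in the values of $\eta$ by $0$. This exhibits $\tau$ as an instance in $\A$ of some $\si^\beta$. Hence the $\si^\beta$ form a finite complete set in $\A$. If no such set exists, directedness and Lemma~\ref{l:order} show that the problem is nullary in $\A^+$.
\end{proof}

\section{Algebras for Counter Machines}\label{s:machines}

We use counter machines that conserve the sum of their counters. A \emph{token machine} $\T$ has a finite set $Q$ of states, including distinct states $q_0$ and $q_f$, registers $0,\dots,d$, and finitely many instructions. A \emph{configuration} $(q,n_0,\dots,n_d)$ records a state and the number of tokens in each register. There are two kinds of instruction, each changing the state from $q$ to $q'$:
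\begin{itemize}
\item a \emph{move} $(q,i,j,q')$ requires $n_i>0$ and transfers one token from register $i$ to register $j$;
\item a \emph{test} $(q,i,q')$ requires $n_i=0$.
\end{itemize}
A configuration is \emph{accepting} if a possibly empty sequence of instructions leads from it to a configuration with state $q_f$.

Let $N=\{0,h,1\}$ be the commutative monoid with identity $1$, zero $0$, and $hh=0$. A product in $N$ is nonzero iff no factor is $0$ and at most one factor is $h$. The algebra $\AT$ has five distinct sorts, with universes
\[
\sO=\{0,1\},\quad \sP=N,\quad \sZ=N,\quad \sC=\{0\}\cup(Q\times\{0,\dots,d\}),\quad \sW=N\cup\{*\}.
\]
The first four sorts, and their variables and terms, are called \emph{inner}. The operations are as follows.
\begin{enumerate}
\item The sort $\sO$ has addition and multiplication modulo $2$. Each inner sort has a constant $0$ and, for each of its elements $a\neq0$, the characteristic function $\chi_a$ of $\{a\}$, with values in $\sO$. Each inner sort also has a \emph{restriction} operation, with second argument in $\sO$, given by $x\res1=x$ and $x\res0=x\res 0:=0$.
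\item Multiplication in $N$ provides operations $\sZ\times\sZ\to\sZ$ and $\sZ\times\sP\to\sZ$, and an operation $\sq\colon\sP\to\sZ$ with $\sq(a)=aa$.
\item There are operations $\init\colon\sP\to\sC$ and $\fin\colon\sC\to\sZ$, an operation $\mu\colon\sC\times\sP\to\sC$ for each move $\mu=(q,i,j,q')$, and an operation $\zeta\colon\sC\to\sC$ for each test $\zeta=(q,i,q')$. They satisfy
\begin{align*}
\init(a)&=(q_0,0)\ \text{ for }a\neq0, & \fin((q_f,l))&=1,\\
\mu((q,l),1)&=(q',l), & \mu((q,i),h)&=(q',j),\\
\zeta((q,l))&=(q',l)\ \text{ for }l\neq i,
\end{align*}
where $l$ ranges over the registers. All their other values are $0$.
\item The sort $\sW$ has a constant $\iota$ with value $1$. For each $\mathsf{S}\in\{\sO,\sP,\sZ\}$, there is an operation $\sW\times\mathsf{S}\to\sW$ that extends multiplication in $N$ by $*\cdot a=*$, also for $a=0$.
\end{enumerate}
Note that there is no multiplication $\sP\times\sP\to\sP$. Inner terms contain only inner variables and take the value $0$ at the zero assignment. Moreover, an operation with values in $\sP$, $\sZ$, or $\sC$ returns $0$ as soon as one of its arguments is $0$.

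The operations in (1) provide reproductive solutions in the manner of L\"owenheim's formula for Boolean equations.

\begin{lem}\label{l:retract}
Let $Y$ be a finite set of inner variables and let $S$ be a set of assignments on $Y$ containing the zero assignment. Then $S$ is the solution set of an identity. Moreover, there is a substitution $\rho_S$ on $Y$, with values over $Y$, whose induced map fixes every assignment in $S$ and sends all other assignments to zero.
\end{lem}

\begin{proof}
Write $|y|=\sum_{a\neq0}\chi_a(y)$. The characteristic function of a nonzero assignment $v$ is
\[
\prod_{v(y)\neq0}\chi_{v(y)}(y)\cdot\prod_{v(y)=0}(1+|y|).
\]
The first product is nonempty, so expanding gives a term of sort $\sO$. Taking sums, every set of nonzero assignments has a term as its characteristic function. If $s$ and $t$ are such terms for the complement of $S$ and for $S\setminus\{0\}$, respectively, then $s\eq0$ defines $S$, and we may put $\rho_S(y)=y\res t$.
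\end{proof}

For $k\geq1$, let $e_j\in\sP^k$ have $h$ in coordinate $j$ and $1$ elsewhere. A tuple $((q,l_1),\dots,(q,l_k))\in\sC^k$ \emph{encodes} the configuration with state $q$ in which register $i$ holds $|\{j\mid l_j=i\}|$ tokens. Operations on tuples are computed coordinatewise.

\begin{lem}\label{l:sim}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] If $\bar c\in\sC^k$ encodes an accepting configuration with state $q$, then there is a term $t$ of sort $\sZ$ with $t(\bar c,e_1,\dots,e_k)=(1,\dots,1)$. If $\T$ has no test of register $0$, then $t$ can be chosen so that also $t((q,0),1,\dots,1)=1$.
\item[(b)] Suppose that $(q_0,k,0,\dots,0)$ is not accepting. Let $D_k$ consist of all $k$-tuples of an inner sort that have a zero coordinate, all of $\sO^k$, the tuples $e_1,\dots,e_k\in\sP^k$, and all tuples in $\sC^k$ that encode non-accepting configurations. Then $D_k$ is closed under the operations on inner sorts.
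\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar c$ encode a configuration. For a move $\mu$, the tuple $\mu(\bar c,e_j)$ has no zero coordinate iff $\bar c$ has the required state and its $j$th token is in the source register. For a test $\zeta$, the tuple $\zeta(\bar c)$ has no zero coordinate iff the test is applicable. In both cases, the result then encodes the next configuration.

For (a), compose the operations along a run ending in $q_f$, choosing a suitable token for each move, and finally apply $\fin$. On the arguments $((q,0),1,\dots,1)$, every move and every test of a register other than $0$ changes only the state. This gives the additional claim.

For (b), we need only consider an application with values in $\sP$, $\sZ$, or $\sC$ whose result has no zero coordinate. Its arguments then have no zero coordinates either. So a restriction returns its first argument, and no argument has sort $\sZ$. The operation is not $\sq$, since $\sq(e_j)$ vanishes at $j$. It is not $\fin$, since configurations with state $q_f$ are accepting. Finally, $\init(e_j)$ encodes $(q_0,k,0,\dots,0)$, and successors of non-accepting configurations are non-accepting.
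\end{proof}

A \emph{monomial} is a finite formal product of terms of sorts $\sO$, $\sP$, and $\sZ$, called its \emph{factors}. It defines a function with values in $N$, the empty product being $1$, and we call two monomials \emph{equal} if they define the same function. Every term of sort $\sW$ has the form $r\cdot m$, where $m$ is a monomial and the \emph{root} $r$ is $\iota$ or a variable of sort $\sW$. A monomial is \emph{absorbed} if it is equal to a single term of sort $\sZ$.

\begin{lem}\label{l:mon}\leavevmode
\begin{enumerate}
\item[(a)] $r\cdot m=r'\cdot m'$ iff $r$ and $r'$ are the same root and $m=m'$.
\item[(b)] Substitution instances and multiples of absorbed monomials are absorbed. A monomial with $n$ factors of sort $\sP$ is equal to one with at most $\max(n,1)$ factors in total.
\item[(c)] If $m$ is not absorbed, then the monomials equal to $m$ have a bounded number of factors of sort $\sP$.
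\item[(d)] Suppose that $(q_0,k,0,\dots,0)$ is not accepting and that a monomial with $\ell$ factors is evaluated in $D_k$. If the result has no zero coordinate, then at most $\ell$ of its coordinates are $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A term of sort $\sW$ has the value $*$ iff its root does, so equal terms have the same root. Giving this root the value $1$ shows that $m=m'$. The converse is clear.

(b) The claim about substitutions is immediate. A factor of sort $\sZ$ can be combined with any other factor into a term of sort $\sZ$, using multiplication or restriction. If no factor has sort $\sZ$, then the factors of sort $\sO$ can be multiplied together and, if $n>0$, combined with a factor of sort $\sP$ by restriction.

(c) In a monomial equal to $m$, substitute $0$ for the variables that do not occur in $m$. The result is still equal to $m$. Its factors of sort $\sP$ are pairwise unequal, because $tt=\sq(t)$ is absorbed. But there are only finitely many term functions in the variables of $m$.

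(d) By Lemma~\ref{l:sim}(b), each factor takes a value in $D_k$ without zero coordinates. This value is either $(1,\dots,1)\in\sO^k$ or one of the $e_j$.
\end{proof}

The \emph{length} of a substitution $\tau$ on $X$ is the least $b$ such that, for each $w\in X$ of sort $\sW$, the term $\tau(w)$ is equal to a term $r\cdot m$ where $m$ has at most $b$ factors.

\begin{lem}\label{l:bounded}
For every problem $(\Si,X)$ for $\AT$ and every $b$, there is a finite set of unifiers such that each unifier of length at most $b$ is an instance of one of them.
\end{lem}

\begin{proof}
Call a substitution $\pi$ on $X$ a \emph{pattern} if it fixes the inner variables and sends each $w$ of sort $\sW$ to a term $r_w\cdot y_{w,1}\cdots y_{w,n_w}$. Here $r_w$ is a root, $n_w\leq b$, and the $y_{w,i}$ are distinct new variables of sorts $\sO$, $\sP$, or $\sZ$. Up to renaming, there are finitely many patterns.

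Given $\pi$, let $Y$ consist of the $y_{w,i}$ and the inner variables of $X$. Let $S$ be the set of assignments on $Y$ under which $\pi(\Si)$ holds for all values of the root variables. If $S$ contains zero, put $\si_\pi=\rho_S\pi$, where $\rho_S$ fixes the root variables. This is a unifier by Lemma~\ref{l:retract}.

A unifier $\tau$ of length at most $b$ can be written as $\eta\pi$, where $\pi$ is a pattern with the same roots as $\tau$ and $\eta$ fixes the variables of sort $\sW$. The terms $\eta(y)$ for $y\in Y$ contain no root variables. Since $\tau$ is a unifier, every assignment on $Y$ obtained by evaluating these terms therefore belongs to $S$. In particular, $S$ contains zero. It also follows that $\eta\rho_S=\eta$ on $Y$, and hence $\tau=\eta\si_\pi$.
\end{proof}

\begin{prop}\label{p:notnull}
No problem for $\AT$ is nullary.
\end{prop}

\begin{proof}
For a unifier $\tau$, let $E(\tau)$ be the set of variables $w$ of sort $\sW$ such that the monomial of $\tau(w)$ is absorbed. By Lemma~\ref{l:mon}(a) and (b), this is well defined, and $\tau\inst\si$ implies $E(\si)\subseteq E(\tau)$.

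Above any given unifier, choose a unifier $\tau$ with $E(\tau)$ minimal. Suppose that $\tau=\eta\si$ for a unifier $\si$. Then $E(\si)=E(\tau)$. For $w\in E(\tau)$, the term $\si(w)$ can be written with one factor. For $w\notin E(\tau)$, the term $\eta(\si(w))$ has at least as many factors of sort $\sP$ as $\si(w)$, and Lemma~\ref{l:mon}(c) bounds this number independently of $\si$. So the unifiers above $\tau$ have bounded length, by Lemma~\ref{l:mon}(b).

By Lemma~\ref{l:bounded}, the set of unifiers above $\tau$ has a finite complete subset. A maximal member of this subset is a maximal unifier. Hence every unifier lies below a maximal one.
\end{proof}

\begin{prop}\label{p:exact}
$\AT$ has unitary exact type.
\end{prop}

\begin{proof}
Let $(\Si,X)$ be unifiable. By~\eqref{e:range}, it suffices to find a unifier whose range contains the range of every unifier.

Let $R$ consist of $\iota$ and the variables of sort $\sW$ in $X$. Let $\sim$ be the equivalence relation on $R$ generated by the pairs $(r,r')$ for which $\Si$ contains an identity
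\begin{equation}\label{e:W}
r\cdot m\eq r'\cdot m'.
\end{equation}
Choose a representative $\bar r$ for the class of each $r$, with $\bar\iota=\iota$. Let $R_0$ be the class of $\iota$ in the finer equivalence relation obtained by using only identities~\eqref{e:W} in which both monomials are empty. Let $z_r$ be the empty monomial for $r\in R_0$, and a new variable of sort $\sZ$ for $r\notin R_0$. Define $S$ to be the set of assignments, on these new variables and the inner variables of $X$, that satisfy the inner identities of $\Si$ and the equation $z_rm=z_{r'}m'$ for each identity~\eqref{e:W}.

For any unifier $\tau$ and $r\in R$, write $\tau(r)=s_r\cdot m_r$, with root $s_r$. By Lemma~\ref{l:mon}(a), $s_r$ depends only on the $\sim$-class of $r$, we have $m_r=1$ for $r\in R_0$, and each identity~\eqref{e:W} gives
\begin{equation}\label{e:coeff}
m_r\,\tau(m)=m_{r'}\,\tau(m').
\end{equation}

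We check that $S$ contains zero. All inner identities hold there. The value of $z_rm$ at zero is $1$ if $r\in R_0$ and $m$ is empty, and is $0$ otherwise. In the first case, evaluating~\eqref{e:coeff} at zero for some unifier $\tau$ shows that $m'$ is empty. Then $r'\in R_0$, so $z_{r'}m'$ also has the value $1$. By symmetry, $z_rm$ and $z_{r'}m'$ agree at zero.

We may therefore define a unifier by $\si(x)=\rho_S(x)$ for inner $x$, and $\si(w)=\bar w\cdot\rho_S(z_w)$ for $w$ of sort $\sW$. Let $\tau$ be any unifier and fix a valuation. Give each inner $x\in X$ the value of $\tau(x)$, and each new variable $z_r$ the value of $m_r$. This assignment lies in $S$ by~\eqref{e:coeff}. If each variable $\bar w$ is given the value of $s_w$, then $\si$ takes the same values as $\tau$. Hence $\ran\tau\subseteq\ran\si$.
\end{proof}

\section{Undecidability}\label{s:undec}

It is undecidable whether a two-counter machine halts when started with empty counters~\cite{Min67}. We turn such a machine, with initial state $q_0$ and halting state $q_f\neq q_0$, into a token machine $\T$ by adding a supply register $0$. Increments become moves from register $0$, decrements become moves to register $0$, and zero tests are kept. Register $0$ is never tested. The original machine halts iff $(q_0,k,0,0)$ is accepting for some $k\geq1$.

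\begin{prop}\label{p:halt}
For this token machine $\T$, the algebra $\AT$ is finitary if the two-counter machine halts, and infinitary otherwise.
\end{prop}

\begin{proof}
Let $\Si_0=\{w\cdot0\eq\iota\cdot0\}$, with $0$ of sort $\sO$. By Lemma~\ref{l:mon}(a), its unifiers are exactly the substitutions $w\mapsto\iota\cdot m$. It has no most general unifier. Indeed, if $m$ is empty, then $\iota\cdot0$ is not an instance of $\iota\cdot m$. If $m$ is nonempty, then every instance of $\iota\cdot m$ vanishes at zero, whereas $\iota$ does not.

Suppose that $(q_0,k,0,0)$ is accepting, where $k\geq1$, and take the term $t$ from Lemma~\ref{l:sim}(a). Then $t((q_0,0),a_1,\dots,a_k)=1$ whenever one of the $a_j$ is $h$ and the others are $1$, and also when all are $1$. These are precisely the cases in which $a_1\cdots a_k\neq0$. So for variables $x_1,\dots,x_k$ of sort $\sP$,
\[
x_1\cdots x_k=t(\init(x_1),x_1,\dots,x_k)\,x_1\cdots x_k.
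\]
By Lemma~\ref{l:mon}(b), every monomial with at least $k$ factors of sort $\sP$ is absorbed, and every substitution has length at most $k$. By Lemma~\ref{l:bounded}, every unifiable problem has a finite complete set. In view of $\Si_0$, the algebra is finitary.

Suppose now that no $(q_0,k,0,0)$ is accepting. For $k\geq1$, consider the unifier $\tau_k(w)=\iota\cdot x_1\cdots x_k$ of $\Si_0$. If $\tau_k=\eta\si$, where $\si(w)=\iota\cdot m$ and $m$ has $\ell$ factors, then $\eta(m)=x_1\cdots x_k$. Evaluate this equation in $D_k$, sending $x_j$ to $e_j$ and all other variables to zero. The result is $(h,\dots,h)$, so $\ell\geq k$ by Lemma~\ref{l:mon}(d). Thus each unifier lies above only finitely many of the $\tau_k$, and $\Si_0$ has no finite complete set. By Proposition~\ref{p:notnull}, the algebra is infinitary.
\end{proof}

\begin{thm}\label{t:main}
Let $(s,t)$ be any of the pairs of types
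\[
(1,0),\qquad(\omega,0),\qquad(\infty,0),\qquad(\omega,\infty).
\]
From a two-counter machine, one can compute a finite one-sorted algebra with one binary and one unary operation and unitary exact type, whose unification type is $s$ if the machine halts and $t$ otherwise.

Hence, for every nonempty proper subset $K$ of $\{1,\omega,\infty,0\}$, it is undecidable whether the unification type of such an algebra belongs to $K$.
\end{thm}

\begin{proof}
By Propositions~\ref{p:exact} and~\ref{p:halt}, $\AT$ has unitary exact type and realizes $(\omega,\infty)$. By Lemma~\ref{l:switch}, $\AT^+$ has unitary exact type and realizes $(1,0)$. Fixing one machine that halts and one that does not, we obtain finite algebras $\B_\omega$ and $\B_\infty$ of unitary exact type that are finitary and infinitary, respectively. By Lemma~\ref{l:sum}, $\AT^+\oplus\B_\omega$ and $\AT^+\oplus\B_\infty$ have unitary exact type and realize $(\omega,0)$ and $(\infty,0)$. Now apply Lemma~\ref{l:flat}.

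For the last claim, there is $s\in\{1,\omega,\infty\}$ such that exactly one of $s$ and $0$ belongs to $K$. Deciding membership in $K$ would therefore decide the halting problem.
\end{proof}

We next fix the algebra and let the identities supply the input of the machine. The identities will also ensure that the number of factors in a unifier determines the number of tokens in register $0$ exactly, so that this register can be tested.

\begin{thm}\label{t:fixed}
There is a finite one-sorted algebra $\M$, with one binary and one unary operation and unitary exact type, such that the set of problems that have a most general unifier in $\M$ is $\Sigma^0_2$-complete.
\end{thm}

\begin{proof}
In any finite one-sorted algebra, the relation $\tau\inst\si$ is decidable. Indeed, the values of a witnessing substitution can be chosen among the term functions over any nonempty finite set of variables containing those in the values of $\tau$. So being a most general unifier is a $\Pi^0_1$ property, and having one is a $\Sigma^0_2$ property.

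\smallskip
\emph{The machine.} Let $E_n$ be the $n$th recursively enumerable set. The set of $n\geq1$ such that $E_n$ is finite is $\Sigma^0_2$-complete (see~\cite{Soa87}). Fix a deterministic counter machine that, started in state $q_1$ with $n$ in counter $1$ and its other counters empty, runs forever and enters a distinguished state once for each new element enumerated into $E_n$.

We convert it into a token machine $\T$ by adding a supply register $0$, a waste register, and new states $q_0$ and $q_f$ without outgoing instructions. Decrements become moves to the waste register. Increments become moves from register $0$, which we call \emph{draws}. After each simulated step, insert an extra draw into the waste register. This draw is \emph{marked} if the step entered the distinguished state, and all other draws are unmarked. At every state where an unmarked draw is to be made, add a test of register $0$ that leads to $q_f$.

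Started in $\kappa_{n,k}=(q_1,k,n,0,\dots,0)$, the machine follows the simulation until it needs its $(k+1)$st draw. It then reaches $q_f$ iff that draw is unmarked. Hence $E_n$ is finite iff $\kappa_{n,k}$ is accepting for all but finitely many $k$. No configuration with state $q_0$ is accepting.

\smallskip
\emph{The identities.} For $n\geq1$, take a variable $c$ of sort $\sC$, variables $y_1,\dots,y_n,p,p'$ of sort $\sP$, and a variable $w$ of sort $\sW$. Define assignments $a_0,\dots,a_n$ on the inner variables by
\[
\begin{array}{c|cccc}
 & c & (y_1,\dots,y_n) & p & p'\\ \hline
a_0 & (q_1,0) & (1,\dots,1) & 0 & h\\
a_i\ \ (1\leq i\leq n) & (q_1,1) & \text{$h$ in place $i$, and $1$ elsewhere} & 1 & 0
\end{array}
\]
Let $\Si_n$ consist of an identity with solution set $\{0,a_0,\dots,a_n\}$, given by Lemma~\ref{l:retract}, and
\[
w\cdot|c|\eq w,\qquad w\cdot p\eq\iota\cdot p,\qquad w\cdot p'\eq\iota\cdot0.
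\]
By Lemma~\ref{l:mon}(a), $\tau$ is a unifier iff $\tau(w)=\iota\cdot m$ for some $m$ and, under each valuation, one of the following holds:
\begin{enumerate}
\item[(I)] the inner part of $\tau$ has the value $0$, and $m$ has the value $0$;
\item[(II)] the inner part has the value $a_i$ with $i\geq1$, and $m$ has the value $1$;
\item[(III)] the inner part has the value $a_0$, and $m$ has the value $0$ or $h$.
\end{enumerate}
In particular, $\Si_n$ is unifiable. We claim that it has a finite complete set in $\AT$ iff $E_n$ is finite. Let $\bar c_k\in\sC^{n+k}$ consist of $n$ copies of $(q_1,1)$ followed by $k$ copies of $(q_1,0)$. This tuple encodes $\kappa_{n,k}$.

\smallskip
\emph{Suppose that $E_n$ is finite.} Choose $b\geq1$ such that $\kappa_{n,k}$ is accepting for all $k\geq b$. Let $\tau$ be a unifier with $\tau(w)=\iota\cdot m$, and let $t_1,\dots,t_k$ be the factors of $m$ of sort $\sP$. If $k<b$ or $m$ has a factor of sort $\sZ$, then $\tau$ has length at most $b$. Otherwise, take the term $t$ given by Lemma~\ref{l:sim}(a) for $\bar c_k$, and put
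\[
t'=t(\tau(c),\tau(y_1),\dots,\tau(y_n),t_1,\dots,t_k).
\]
Consider a valuation at which $m$ is nonzero. In case (II), all $t_j$ have the value $1$, and the arguments of $t$ are the $i$th coordinates of $\bar c_k,e_1,\dots,e_{n+k}$. In case (III), exactly one $t_j$ has the value $h$ and the others have the value $1$, so the arguments are the $(n+j)$th coordinates. In both cases $t'$ has the value $1$. Hence $m=t'm$ is absorbed. So all unifiers have length at most $b$, and Lemma~\ref{l:bounded} provides a finite complete set.

\smallskip
\emph{Suppose that $E_n$ is infinite.} There are arbitrarily large $k\geq1$ such that $\kappa_{n,k}$ is not accepting. For such $k$, take new variables $x_1,\dots,x_k$ of sort $\sP$ and consider the assignment in $D_{n+k}$ given by
\begin{equation}\label{e:assign}
c\mapsto\bar c_k,\quad y_i\mapsto e_i,\quad x_j\mapsto e_{n+j},\quad p\mapsto(1^n,0^k),\quad p'\mapsto(0^n,h^k),
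\end{equation}
where exponents denote repetition. Let $S$ consist of its $n+k$ coordinate assignments and zero. Let $\tau_k$ agree with $\rho_S$ on the inner variables of $\Si_n$, and put $\tau_k(w)=\iota\cdot\rho_S(x_1)\cdots\rho_S(x_k)$. By (I)--(III), this is a unifier. Under~\eqref{e:assign}, the monomial of $\tau_k(w)$ has the value $(1^n,h^k)$.

If $\tau_k=\eta\si$ for a unifier $\si$ with $\si(w)=\iota\cdot m$, then $\eta(m)$ has this same value when all further variables are sent to zero. So $m$ has at least $k$ factors, by Lemma~\ref{l:mon}(d). Hence no finite set of unifiers is complete, and the claim is proved.

\smallskip
By Lemma~\ref{l:switch}, $\AT^+$ has unitary exact type, and $\Si_n$ is unitary in $\AT^+$ if $E_n$ is finite and nullary otherwise. By Lemma~\ref{l:flat}, we may take $\M=(\AT^+)^\flat$.
\end{proof}

The following consequence should be compared with Proposition~\ref{p:compute} and the explicit bound in its proof.

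\begin{cor}\label{c:promise}
For the algebra $\M$ of Theorem~\ref{t:fixed}, no algorithm returns a most general unifier for every problem that has one, even if it may behave arbitrarily on other inputs. Moreover, the number of variables needed in a most general unifier has no computable bound in terms of the problem.
\end{cor}

\begin{proof}
An oracle for the halting problem decides whether a given substitution is a most general unifier. It could also decide whether the supposed algorithm terminates and then check its output, or check the finitely many candidates allowed by a computable bound. In either case it would decide a $\Sigma^0_2$-complete set, which is impossible.
\end{proof}

\section{Case Studies}\label{s:cases}

Theorem~\ref{t:main} already provides finitary and infinitary classes of unitary exact type. The other two combinations left open in~\cite{CM15} cannot occur for locally finite classes, and we realize them separately.

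\begin{exa}[Infinitary Unification, Nullary Exact Type]\label{x:unary}
Take unary operation symbols $f,g,p,t$ and a constant $0$, and write $u(x)$ for the term determined by a word $u$ in these symbols. Call the words
\[
tf^ng\qquad\text{and}\qquad p^{n+1}f^ng\qquad(n\geq0)
\]
\emph{forbidden}. Let $\V$ be defined by $a(0)\eq0$ for each unary symbol $a$, and $u(x)\eq0$ for each forbidden word $u$. Its free algebras consist of $0$ and the pairwise distinct elements $u(x)$, where $x$ is a generator and $u$ has no forbidden contiguous subword.

No problem for $\V$ is nullary; the argument resembles that for Willard's example in~\cite{CM15}. Suppose that $\tau\inst\si$. If $\si(x)=0$, then $\tau(x)=0$. If $\tau(x)=u(y)\neq0$, then the word of $\si(x)$ is a prefix of $u$. Above any given unifier, choose one that sends as few variables as possible to $0$. Up to renaming, only finitely many unifiers lie above it, so one of them is maximal.

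Now consider $\{t(x)\eq0\}$. Its unifiers send $x$ to $0$ or to a term whose word begins with some $f^ng$. So the pairwise incomparable unifiers $\si_n(x)=f^ng(y)$ form a $\mu$-set, and $\V$ is infinitary.

Let $K_n$ be the set of words $u$ such that $uf^ng(y)=0$. The kernel of $\si_n$ identifies the terms $u(x)$ for $u\in K_n$ with $0$, and makes no other identifications among $0$ and the terms $u(x)$. A word belongs to $K_n$ iff it has a forbidden subword or ends in $tf^j$ or $p^{n+j+1}f^j$ for some $j\geq0$. Thus $K_{n+1}\subseteq K_n$, and $p^{n+1}\in K_n\setminus K_{n+1}$. The $\si_n$ therefore form a strictly increasing complete chain for $\eleq$, and $\V$ has nullary exact type.
\end{exa}

\begin{exa}[Nullary Unification, Infinitary Exact Type]\label{x:groups}
Let $\mathbf{G}$ be the free group of countably infinite rank. Its exact type is infinitary, as noted in~\cite{CM15}, and this can be seen directly. The image of a unifier over $X$ is a free group of rank at most $|X|$. Since such groups are Hopfian, passing to a strictly smaller kernel strictly increases this rank. So every kernel contains a minimal one. For $\{xy\eq yx\}$, all images are cyclic, and the unifiers $x\mapsto z$, $y\mapsto z^n$ have infinitely many distinct minimal kernels.

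Let $\B$ be a nullary finite algebra of unitary exact type, as given by Theorem~\ref{t:main}. By Lemmas~\ref{l:flat} and~\ref{l:sum}, the equational class generated by $(\mathbf{G}\oplus\B)^\flat$ has nullary unification type and infinitary exact type.
\end{exa}

\begin{thm}\label{t:pairs}
There is an equational class in a finite language with unification type $s$ and exact type $t$ iff $t\leq s$ or $(s,t)=(\infty,0)$.
\end{thm}

\begin{proof}
By~\eqref{e:range}, a complete set for $\inst$ is complete for $\eleq$. So $s\in\{1,\omega\}$ implies $t\leq s$, which gives necessity. Table~\ref{tab} gives an example for each of the remaining pairs. The named classes are taken from~\cite[Table~1]{CM15}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Equational Class & Unification Type & Exact Type\\
\hline\hline
Boolean algebras & Unitary & Unitary\\ \hline
Theorem~\ref{t:main} & Finitary & Unitary\\
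Heyting algebras & Finitary & Finitary\\ \hline
Theorem~\ref{t:main} & Infinitary & Unitary\\
Willard's example & Infinitary & Finitary\\
Groups & Infinitary & Infinitary\\
Example~\ref{x:unary} & Infinitary & Nullary\\ \hline
Distributive lattices & Nullary & Unitary\\
Bounded distributive lattices & Nullary & Finitary\\
Example~\ref{x:groups} & Nullary & Infinitary\\
Modal algebras & Nullary & Nullary\\ \hline
\end{tabular}
\medskip
\caption{The eleven possible combinations of types}\label{tab}
\end{table}

\section{Concluding Remarks}\label{s:conc}

For finite algebras, the two preorders on unifiers differ in their computability. Minimal complete sets for the exact preorder can always be found. Under instantiation, neither the type of a class nor the type of a problem in a fixed class can be determined in general. This obstacle is distinct from the undecidability of unifiability, recently announced for the modal logic $\mathrm{K}$ in~\cite{Paw26}, since unifiability and admissibility are decidable for every finite algebra.

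Several questions are not settled here. First, is the exact type of a finite algebra computable? Proposition~\ref{p:compute} shows only that the finite algebras of finitary exact type form a recursively enumerable set. Its proof also needs a finite generating algebra, so it does not cover all locally finite classes. Second, Theorem~\ref{t:main} does not include the pairs $(1,\omega)$ and $(1,\infty)$. In particular, we do not know whether being unitary is decidable for finite algebras that are promised to be unitary or finitary. Finally, our construction depends on the sort $\sW$ having very few operations, and we do not know whether the unification type remains uncomputable for finite algebras with a lattice reduct or a group reduct.

\end{document}
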